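\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}

\title{Side Information Privacy in Lossy Source Coding:\\
A Proof by Binning Before Quantizing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the rate-distortion-equivocation theorems of
Tandon, Sankar, and Poor, in which one message serves two decoders and the
side information of the second is to be hidden from the first. A single
argument covers informed and uninformed encoders. An i.i.d.\ auxiliary
sequence is binned first, and a point-to-point rate-distortion code is applied
afterwards. The equivocation then follows from the chain rule and one extra
distortion measure. No layered codebook, strong typicality, or Markov lemma is
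needed. The auxiliary alphabet sizes in the original statements are shown to
be valid for the usual reconstruction alphabets but too small in general, and
they are corrected.
\end{abstract}

\section{Introduction}

Suppose that a source $X$ is described in one message to two users, of whom
only the second holds correlated data $Y$. How much must the first user learn
about $Y$ if both are to reconstruct $X$ well? The encoder is called
\textit{informed} if it observes $Y$ and \textit{uninformed} otherwise.

Without the privacy requirement, the least rate was found by Heegard and
Berger \cite{HB} for the uninformed encoder and by Kaspi \cite{Kaspi} for the
informed one. Tandon, Sankar, and Poor \cite[Theorems 1 and 2]{TSP} determined
the full tradeoff between rate, distortion, and the equivocation of $Y$. For
each encoder they construct a two-layer code, bin the second layer as in
Wyner-Ziv coding \cite{WZ}, and estimate the conditional probability of each
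side information sequence given the message.

We prove both theorems at once, from two observations. First, a message $J$
computed from the source satisfies
\begin{equation}
H(J)=nH(X,Y)-H(Y^n|J)-H(X^n|J,Y^n). \label{eq:code}
\end{equation}
Hence a message that is short, and that leaves decoder 2 with little
uncertainty about $X^n$, must leave decoder 1 uncertain about $Y^n$. The
uncertainty of decoder 2 is bounded by an expected logarithmic loss. Privacy
can therefore be obtained from an ordinary rate-distortion code with one more
distortion measure.

Second, the two layers can be merged before any source code is chosen. We take
an i.i.d.\ block of the two auxiliary variables and replace the second by its
Slepian-Wolf bin index. The result is a single auxiliary variable for the
block source, with nearly the same rate, distortions, and equivocation. Thus
binning is applied only to an exactly i.i.d.\ sequence, and covering is
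performed only once. This is why no joint typicality of codewords with the
side information has to be established. The converse is (\ref{eq:code})
together with the subadditivity of entropy.

One part of the statements in \cite{TSP} needs a correction. The two auxiliary
alphabets are there given sizes $|\mathcal X|+2$ and $(|\mathcal X|+1)^2$. We
prove the theorems with these sizes whenever decoder 1 has at most
$|\mathcal X|+2$ reconstruction letters, which includes reconstruction in the
source alphabet. Without this condition the first size is too small for both
encoders, as we show by example. Our theorem gives sizes that are always valid.

The ingredients have been used before. Lemma \ref{lem:cover} and its proof are
textbook material \cite[Sec.~10.5]{CT}, and the averaging of losses in Lemma
\ref{lem:one} is the usual treatment of a remote source \cite{Wits}. Without
decoder 2, Lemma \ref{lem:one} is essentially Yamamoto's direct theorem
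\cite{Yam}. Lemma \ref{lem:bin} is the Slepian-Wolf theorem \cite{SW} with the
independence property of \cite[Lemma 1]{TSP}, which we derive by an entropy
count familiar from key agreement \cite{AC}. Logarithmic loss \cite{CW} was
linked to equivocation by Cuff and by Schieler and Cuff \cite{Cuff,SC}, who
charge it to the eavesdropper. Chia and Kittichokechai \cite{CK} charge a
smoothed version to the legitimate decoder, as we do. Chain-rule bounds on
equivocation for layered, binned codebooks appear in \cite{VP}. Short
treatments of source coding with side information, without privacy, include
\cite{YAG1,LA}. Jana \cite{Jana} applies Slepian-Wolf coding to blocks
\textit{after} quantization, and Yassaee, Aref, and Gohari \cite{YAG2} bin
i.i.d.\ auxiliary sequences and then simulate the resulting distribution. Our
contribution is the reduction that combines these ingredients, in which the
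bin index becomes the reproduction letter of a point-to-point code. Every
coding result that we use is proved below.

Section \ref{sec:model} fixes the model. Section \ref{sec:main} proves three
short coding lemmas and states the theorem, whose proof is completed in the
appendix. Section \ref{sec:examples}, which the proof does not use, gives the
two examples on alphabet sizes. Section \ref{sec:end} concludes.

\section{System Model}\label{sec:model}

The pairs $(X_i,Y_i)$ are i.i.d.\ copies of $(X,Y)$. All alphabets are finite
and logarithms are binary. The distortion measures are
$d_k:\mathcal X\times\hat{\mathcal X}_k\to[0,\infty)$, $k=1,2$, and $d_{\max}$
is their largest value. The encoder observes
\[
Z=X\quad\text{(uninformed case)}\qquad\text{or}\qquad
Z=(X,Y)\quad\text{(informed case)}.
\]
A code of length $n$ consists of a message $J=f(Z^n)\in\{1,\dots,M\}$ and
reconstructions $\hat X_1^n=g_1(J)$ and $\hat X_2^n=g_2(J,Y^n)$.

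\begin{definition}
A nonnegative tuple $(R,D_1,D_2,E)$ is achievable if, for every $\epsilon>0$
and all large $n$, some code satisfies
\begin{gather*}
\frac1n\log M\le R+\epsilon,\qquad \frac1nH(Y^n|J)\ge E-\epsilon,\\
\frac1n\sum_{i=1}^n\Ex\, d_k(X_i,\hat X_{k,i})\le D_k+\epsilon,\qquad k=1,2.
\end{gather*}
We write $\mathcal R$ for the set of achievable tuples, $R(D_1,D_2,E)$ for the
least achievable rate, and $\Gamma(D_1,D_2)$ for the largest equivocation
achievable at any rate.
\end{definition}

A \textit{description} is a finite-valued random variable $W$ such that
$W-Z-(X,Y)$ is a Markov chain. In the informed case this is no restriction.
Since $Z$ is a function of $(X,Y)$, every description satisfies
\begin{equation}
I(Z;W)=I(X,Y;W)=H(X,Y)-H(Y|W)-H(X|W,Y). \label{eq:id}
\end{equation}
Equation (\ref{eq:code}) is this identity for the description $J$ of
$(X^n,Y^n)$.

\section{Coding Lemmas and Main Result}\label{sec:main}

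\subsection{Rate-Distortion Coding: Several Losses at Once}

\begin{lemma}\label{lem:cover}
Let $W$ be a description, let $\delta_1,\delta_2,\delta_3$ be real functions
on $\mathcal Z\times\mathcal W$, and let $\epsilon>0$. For all large $n$ there
are $M\le2^{n(I(Z;W)+\epsilon)}$ words $w^n(1),\dots,w^n(M)$ and an encoder
$J=f(Z^n)$ such that
\[
\frac1n\sum_{i=1}^n\Ex\,\delta_k(Z_i,w_i(J))\le\Ex\,\delta_k(Z,W)+\epsilon,
\qquad k=1,2,3.
\]
\end{lemma}

\begin{IEEEproof}
Put $I=I(Z;W)$ and let $(Z_i,W_i)$ be i.i.d. Call $w^n$ \textit{good} for
$z^n$ if
\[
p(w^n|z^n)\le2^{n(I+\epsilon/2)}p(w^n)\quad\text{and}\quad
\frac1n\sum_i\delta_k(z_i,w_i)\le\Ex\,\delta_k(Z,W)+\frac\epsilon2
\ \text{ for all }k.
\]
Let $a(z^n)=\Pr(W^n\text{ is good for }z^n\mid Z^n=z^n)$. The law of large
numbers gives $\Ex\,a(Z^n)\to1$.

Draw $M=\lfloor2^{n(I+\epsilon)}\rfloor$ words independently from $p(w^n)$,
and put $K=M2^{-n(I+\epsilon/2)}$, so that $K\to\infty$. Each word is good for
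$z^n$ with probability at least $a(z^n)K/M$. Hence none is good with
probability at most $e^{-a(z^n)K}\le1-a(z^n)+e^{-K}$, by convexity. Averaging
over $Z^n$ shows that some fixed codebook contains a good word for $Z^n$ with
probability tending to one. The encoder selects such a word when there is one.
Since the $\delta_k$ are bounded, the claim follows.
\end{IEEEproof}

\subsection{Single-Description Coding: Equivocation from a Third Loss}

\begin{lemma}\label{lem:one}
For every description $W$ and all reconstruction maps $\phi_1,\phi_2$, the
tuple
\[
\bigl(I(Z;W),\ \Ex\,d_1(X,\phi_1(W)),\ \Ex\,d_2(X,\phi_2(W,Y)),\ H(Y|W)\bigr)
\]
is achievable.
\end{lemma}

\begin{IEEEproof}
Fix $\epsilon>0$, and let
$q(x|w,y)=2^{-\epsilon}p(x|w,y)+(1-2^{-\epsilon})/|\mathcal X|$, where
$p(\cdot|w,y)$ is any distribution if $p(w,y)=0$. Define three finite losses
of $(x,y,w)$ by
\[
\ell_1=d_1(x,\phi_1(w)),\qquad \ell_2=d_2(x,\phi_2(w,y)),\qquad
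\ell_3=-\log q(x|w,y),
\]
and note that $\Ex\,\ell_3(X,Y,W)\le H(X|W,Y)+\epsilon$. Apply Lemma
\ref{lem:cover} to $\delta_k(z,w)=\Ex[\ell_k(X,Y,w)\mid Z=z]$. The pair
$(X,Y)$ has law $p(x,y|Z)$ given $(Z,W)$, and $(X_i,Y_i)$ has law $p(x,y|Z_i)$
given $(Z^n,J)$. The conclusion of that lemma therefore reads
\[
\frac1n\sum_i\Ex\,\ell_k(X_i,Y_i,w_i(J))\le\Ex\,\ell_k(X,Y,W)+\epsilon .
\]
For $k=1,2$ these are the required distortion bounds for the decoders
$\phi_1(w_i(J))$ and $\phi_2(w_i(J),Y_i)$. For $k=3$, since entropy is at most
cross-entropy,
\[
H(X^n|J,Y^n)\le\sum_i\Ex\bigl[-\log q(X_i|w_i(J),Y_i)\bigr]
\le n\bigl(H(X|W,Y)+2\epsilon\bigr).
\]
Also $H(J)\le n(I(Z;W)+\epsilon)$. Substituting both bounds in (\ref{eq:code})
and using (\ref{eq:id}) gives $H(Y^n|J)\ge n(H(Y|W)-3\epsilon)$.
\end{IEEEproof}

\subsection{Slepian-Wolf Coding: A Nearly Independent Bin Index}

\begin{lemma}\label{lem:bin}
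Let $(A_i,C_i)$ be i.i.d.\ and finite-valued, and let $\epsilon>0$. For large
$m$ there is a function $B$ of $A^m$ such that $I(B;C^m)\le m\epsilon$ and
$A^m$ can be recovered from $(B,C^m)$ with error probability at most
$\epsilon$.
\end{lemma}

\begin{IEEEproof}
Put $H=H(A|C)$ and $\gamma=\epsilon/3$. The list
$\{a^m:p(a^m|C^m)\ge2^{-m(H+\gamma)}\}$ has at most $2^{m(H+\gamma)}$ members,
and it contains $A^m$ with probability tending to one. Give each $a^m$ an
independent uniform label from $\lceil2^{m(H+2\gamma)}\rceil$ possibilities,
and let $B$ be the label of $A^m$. Some other member of the list has label $B$
with probability at most $2^{-m\gamma}$. Hence, for some fixed labeling,
searching the list recovers $A^m$ with error probability $P_e\to0$. By Fano's
inequality,
\[
I(B;C^m)=H(B)-mH+H(A^m|B,C^m)\le2m\gamma+2+mP_e\log|\mathcal A|,
\]
which is at most $m\epsilon$ for large $m$.
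\end{IEEEproof}

\subsection{Uninformed and Informed Encoders with Side Information Privacy}

To a description $(W_1,W_2)$ we assign the rate
\begin{align}
\rho&=I(Z;W_1)+I(X;W_2|W_1,Y)\nonumber\\
&=H(X,Y)-H(Y|W_1)-H(X|W_1,W_2,Y), \label{eq:rho}
\end{align}
where the second form follows from (\ref{eq:id}).

\begin{definition}\label{def:region}
Let $\mathcal P(D_1,D_2,E)$ be the set of descriptions $(W_1,W_2)$, together
with maps $\phi_1,\phi_2$, that satisfy
\begin{equation}
\Ex\,d_1(X,\phi_1(W_1))\le D_1,\quad
\Ex\,d_2(X,\phi_2(W_1,W_2,Y))\le D_2,\quad H(Y|W_1)\ge E \label{eq:con}
\end{equation}
on alphabets of sizes
\begin{equation}
|\mathcal W_1|=\min\{|\hat{\mathcal X}_1|,\,|\mathcal Z|+3\},\qquad
|\mathcal W_2|=|\mathcal X|+1. \label{eq:size}
\end{equation}
With $\max\emptyset=-\infty$ and $\min\emptyset=\infty$, put
\begin{gather*}
\Gamma^*(D_1,D_2)=\max_{\mathcal P(D_1,D_2,0)}H(Y|W_1),\qquad
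R^*(D_1,D_2,E)=\min_{\mathcal P(D_1,D_2,E)}\rho,\\
\mathcal R^*=\{(R,D_1,D_2,E):0\le E\le\Gamma^*(D_1,D_2),\
R\ge R^*(D_1,D_2,E)\}.
\end{gather*}
\end{definition}

There are finitely many maps $\phi_1,\phi_2$, and all the quantities above are
continuous on the compact set of kernels $p(w_1,w_2|z)$. So the extrema are
attained and $\mathcal R^*$ is closed. It consists of the nonnegative tuples
for which some member of $\mathcal P(D_1,D_2,E)$ has $\rho\le R$.

\begin{lemma}\label{lem:size}
A description on any finite alphabets that satisfies (\ref{eq:con}) can be
replaced by a member of $\mathcal P(D_1,D_2,E)$ without increasing $\rho$.
\end{lemma}

This is a standard support reduction, carried out in the appendix.

\begin{theorem}\label{thm:main}
For both the uninformed and the informed encoder,
\[
\mathcal R=\mathcal R^*,\qquad \Gamma(D_1,D_2)=\Gamma^*(D_1,D_2),\qquad
R(D_1,D_2,E)=R^*(D_1,D_2,E).
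\]
\end{theorem}

\textit{Proof sketch}: \textit{Converse}: Take $W_1$ to be the message with a
random time index and $W_2$ to be the side information at all other times, and
compare (\ref{eq:code}) with (\ref{eq:rho}). \textit{Achievable scheme}: Let
$B$ be the bin index of $W_2^m$ for the side information $(W_1^m,Y^m)$, and
apply Lemma \ref{lem:one} to the single description $(W_1^m,B)$. The full
proof is in the appendix.

\begin{remark}
The choices $Z=X$ and $Z=(X,Y)$ give the regions $\mathcal R_U$ and
$\mathcal R_I$ of \cite[Theorems 1 and 2]{TSP}, apart from the alphabet sizes.
By Lemma \ref{lem:size}, enlarging the sizes (\ref{eq:size}) changes nothing.
Hence both theorems hold with the sizes stated in \cite{TSP} whenever
$|\hat{\mathcal X}_1|\le|\mathcal X|+2$.
\end{remark}

\section{Results for Binary Sources: Auxiliary Alphabet Sizes}
\label{sec:examples}

We show that, for each encoder, the restriction
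$|\mathcal W_1|\le|\mathcal X|+2$ can exclude achievable tuples, however large
$\mathcal W_2$ is. In both examples $X\in\{0,1\}$, so the restriction allows
four letters.

\subsection{Uninformed Case}

Let $\Pr(X=1)=11/30$, let $Y$ be $X$ erased with probability $1/2$, and let
$d_2$ be the Hamming distortion. For a description $(W_1,W_2)$, write
$\Pi=\Pr(X=1|W_1)$, $\alpha=H(X|W_1)$, and $\beta=H(X|W_1,W_2)$. Let $e$ be
the least error probability in guessing $X$ from $(W_1,W_2)$. Then
\[
H(Y|W_1)=1+\alpha/2,\qquad \rho=H(X)-(\alpha+\beta)/2,
\]
and the least distortion at decoder 2 is $e/2$.

Let $h$ be the binary entropy function, $\psi(t)=h(t)-t$, and
$\mu(\pi)=\min\{\pi,1-\pi,1/3\}$. The function $\psi$ is strictly concave and
has its maximum at $1/3$. Given a value of $W_1$, the error probability is at
most $\min\{\Pi,1-\Pi\}$, so Fano's inequality yields
\begin{equation}
\beta-e\le\Ex\,\psi(\mu(\Pi)). \label{eq:fano}
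\end{equation}
Equality forces $e=\Ex\,\mu(\Pi)$ and $\beta=\Ex\,h(\mu(\Pi))$. It is attained
when $W_2$ splits each posterior $\pi$ into $\mu(\pi)$ and $1-\mu(\pi)$.

The function $G=2h+\psi\circ\mu$ is nonnegative and strictly concave. Let
$(\pi_1,\dots,\pi_5)=(\frac19,\frac29,\frac13,\frac12,\frac23)$, whose mean is
$11/30$. Let $L_j\ge G$ be an affine function that touches $G$ only at
$\pi_j$, and define $d_1(x,j)=L_j(x)$ for $j=1,\dots,5$. If (\ref{eq:con})
holds and $\rho\le R$, then
\begin{equation}
\begin{split}
D_1&\ge\Ex\,L_{\phi_1(W_1)}(\Pi)\ge\Ex\,G(\Pi)\ge(\alpha+\beta)+\alpha-e\\
&\ge2(H(X)-R)+2(E-1)-2D_2.
\end{split}\label{eq:chain}
\end{equation}
Take $\Pi$ uniform on the five points, split it as above, and use the best
decoders. This gives an achievable tuple with equality throughout
(\ref{eq:chain}).

Any other description that meets this tuple must also give equality
throughout. Its posterior $\Pi$ is therefore supported on the five points, and
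it has the same $\alpha$, $\beta$, and $e$. Put $c_j=\Pr(\Pi=\pi_j)-1/5$. By
the equality case of (\ref{eq:fano}), $\sum_jc_jF(\pi_j)=0$ for each of the
functions $F(\pi)=1,\ \mu(\pi),\ h(\mu(\pi)),\ \pi,\ h(\pi)$. No three points
on the graph of $h$ are collinear. Hence the first three functions give
$c_1=c_2=c_3+c_4+c_5=0$, and the last two then give $c_3=c_4=c_5=0$. Thus
$W_1$ needs $5=|\mathcal X|+3$ letters.

\subsection{Informed Case}

Let $Y$ be uniform on $\{1,\dots,k\}$ and let $\Pr(X=1|Y=y)=y/(k+1)$. Take
$d_2=0$ and
\[
\hat{\mathcal X}_1=\{\tfrac12,\tfrac32,\dots,k+\tfrac12\},\qquad
d_1(x,t)=xt+\Ex(Y-t)^+ .
\]
Consider $E=H(Y)$ and $D_1=\Ex[XY]$. The equivocation constraint makes
$T=\phi_1(W_1)$ independent of $Y$, so
\[
\Ex\,d_1(X,T)=\Ex\bigl[XT+(Y-T)^+\bigr]\ge\Ex[XY],
\]
with equality exactly when $X=\mathbf 1\{T<Y\}$ almost surely. Equality forces
$\Pr(T<y)=y/(k+1)$ for all $y$, so $T$ is uniform on $k+1$ letters.
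Conversely, a uniform $T$ independent of $Y$, with $X=\mathbf 1\{T<Y\}$,
produces the given source. The pair $(D_1,E)$ is therefore achievable at a
sufficient rate, and it requires $|\mathcal W_1|\ge k+1$. No bound in terms of
$|\mathcal X|$ alone is possible.

\section{Concluding Remarks}\label{sec:end}

Both rate-distortion-equivocation theorems of \cite{TSP} follow from
point-to-point rate-distortion coding, Slepian-Wolf binning, and the identity
(\ref{eq:id}). The identity yields the converse, the equivocation of the code,
and the rate of the merged description. Whether the encoder is informed
matters only through the choice of $Z$.

\appendix

\subsection{Proof of Theorem \ref{thm:main}}

It suffices to show that $\mathcal R=\mathcal R^*$, since the other two
equalities are read off from this set.

\textit{Converse}: Given a code, let $Q$ be uniform on $\{1,\dots,n\}$ and
independent of the source, and put
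\[
(X,Y)=(X_Q,Y_Q),\qquad W_1=(Q,J),\qquad W_2=(Y_i)_{i\ne Q}.
\]
Given $Q=i$, the pair $(W_1,W_2)$ is a function of $Z_i$ and of source letters
that are independent of $(X_i,Y_i)$. Hence it is a description. The $Q$th
outputs of the decoders are functions of $W_1$ and of $(W_1,W_2,Y)$,
respectively, and their expected distortions are those of the code. By
subadditivity,
\begin{align*}
H(Y^n|J)&\le\sum_iH(Y_i|J)=nH(Y|W_1),\\
H(X^n|J,Y^n)&\le\sum_iH(X_i|J,Y^n)=nH(X|W_1,W_2,Y).
\end{align*}
The first line bounds the equivocation. The two lines together, with
(\ref{eq:code}) and (\ref{eq:rho}), give $\log M\ge H(J)\ge n\rho$. By Lemma
\ref{lem:size}, the rate, distortions, and equivocation of every code thus
form a point of $\mathcal R^*$. This set is closed, and it is preserved when
$R$, $D_1$, $D_2$ increase or $E\ge0$ decreases. Hence
$\mathcal R\subseteq\mathcal R^*$.

\textit{Achievability}: Fix a member of $\mathcal P(D_1,D_2,E)$ and
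$\epsilon>0$, and take $m$ i.i.d.\ copies of $(X,Y,W_1,W_2)$. Apply Lemma
\ref{lem:bin} with $A=W_2$ and $C=(W_1,Y)$, and put
\[
W=(W_1^m,B).
\]
Being a function of $(W_1^m,W_2^m)$, this is a description of the block source
$(X^m,Y^m)$ with observation $Z^m$. It satisfies
\begin{align*}
H(Y^m|W)&=mH(Y|W_1)-I(B;Y^m|W_1^m)\ge m\bigl(H(Y|W_1)-\epsilon\bigr),\\
H(X^m|W,Y^m)&\ge H(X^m|W_1^m,W_2^m,Y^m)=mH(X|W_1,W_2,Y),
\end{align*}
where the first line uses $I(B;Y^m|W_1^m)\le I(B;C^m)$. By (\ref{eq:id}) and
(\ref{eq:rho}), these two bounds give $I(Z^m;W)\le m(\rho+\epsilon)$.

From $W$, decoder 1 applies $\phi_1$ to each letter of $W_1^m$. From
$(W,Y^m)$, decoder 2 recovers $W_2^m$ with error probability at most
$\epsilon$ and applies $\phi_2$ to each letter. The expected distortions,
summed over the block, are at most $mD_1$ and $m(D_2+\epsilon d_{\max})$.

Now apply Lemma \ref{lem:one} to the block source and $W$. A code for $l$
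blocks is a code of length $lm$ for the original source. For other lengths,
the encoder ignores the fewer than $m$ leftover letters and the decoders
reproduce them by a constant. This adds at most $md_{\max}$ to each total
distortion and does not decrease $H(Y^n|J)$. Per letter, we therefore achieve
rate $\rho+\epsilon$, distortions $D_1$ and $D_2+\epsilon d_{\max}$, and
equivocation at least $E-\epsilon$. Since $\epsilon$ is arbitrary,
$\mathcal R^*\subseteq\mathcal R$. \hfill$\blacksquare$

\subsection{Proof of Lemma \ref{lem:size}}

By (\ref{eq:rho}), $\rho$ does not increase as long as neither $H(Y|W_1)$ nor
$H(X|W_1,W_2,Y)$ decreases. We use the following elementary fact. On a
nonempty bounded set of nonnegative vectors defined by $r$ linear equations, a
linear function attains its maximum at a vertex, and a vertex has at most $r$
nonzero entries.

First replace $W_1$ by $\phi_1(W_1)$ and $W_2$ by $(W_1,W_2)$. The distortions
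and $H(X|W_1,W_2,Y)$ are unchanged, and $H(Y|W_1)$ does not decrease. Now
$W_1$ has at most $|\hat{\mathcal X}_1|$ letters.

Next vary the weights $p(w_1)$, keeping $p(x,y,w_2|w_1)$ and the maps fixed.
Preserve $p(z)$, both distortions, and $H(Y|W_1)$, which is $|\mathcal Z|+3$
linear equations, and maximize the linear function $H(X|W_1,W_2,Y)$. The
factor $p(x,y|z)$ is untouched, so the source law and the Markov chain are
preserved. At most $|\mathcal Z|+3$ letters of $W_1$ remain.

Finally let $V=W_1$ in the uninformed case and $V=(W_1,Y)$ in the informed
case. For each value $v$, vary $p(w_2|v)$ with $p(x,y|v,w_2)$ fixed. Preserve
$p(x|v)$ and the conditional distortion at decoder 2, which is
$|\mathcal X|+1$ linear equations, and maximize $H(X|W_2,Y,V=v)$. The law of
$(X,Y,W_1)$ and the Markov chain are preserved, and at most $|\mathcal X|+1$
letters of $W_2$ remain for each $v$. Rename them $1,\dots,|\mathcal X|+1$.
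Since $V$ is a function of $(W_1,Y)$, decoder 2 can undo the renaming and
$H(X|W_1,W_2,Y)$ is unaffected. In the uninformed case the renaming depends
only on $W_1$, so the result is still a description. \hfill$\blacksquare$

\end{document}
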